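\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
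\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\coho}{\mathcal{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\MI}{\mathcal{M}^{\mathrm{I}}}
\newcommand{\MII}{\mathcal{M}^{\mathrm{II}}}
\newcommand{\MIII}{\mathcal{M}^{\mathrm{III}}}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hilb}{Hilb}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Wall crossing for skew lines in $\PP^3$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alaoui Soulimani and Gulbrandsen \cite{AG} showed that the Hilbert scheme
$\hilb^{2m+2}(\PP^3)$ undergoes two Bridgeland wall crossings, each
contracting a divisor in one of its components. We give a shorter proof.
The stable objects are read off at a single stability condition, by means
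of the classical Bogomolov inequality. The contracted components are
written down explicitly, as a $\PP^5$-bundle over
$\PP^3\times\check\PP^3$ and a Grassmannian, and each carries a
tautological family of stable sheaves.
\end{abstract}

\maketitle

\section{Introduction}

Bridgeland stability \cite{Bri07} places a Hilbert scheme in a system of
moduli spaces, related to one another by wall crossings. For curves in
$\PP^3$ the model example is Schmidt's treatment of twisted cubics
\cite{Sch}. Alaoui Soulimani and Gulbrandsen \cite{AG} carried out the
corresponding analysis for $\hilb=\hilb^{2m+2}(\PP^3)$. This scheme has
two components: the closure $\cS$ of the locus of pairs of skew lines, and
the closure $\cC$ of the locus of conics with an isolated point. Our
purpose is to reprove their two main theorems by simpler means.

The ideal sheaves in question have Chern character $v=(1,0,-2,2)$. Fix any
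$s>0$ and consider the stability conditions $\sigma_{\alpha,\beta,s}$ of
Bayer--Macr\`i--Toda, with $\alpha>0$ and $\beta<0$. Let $\Gamma$ be the
hyperbola $\beta^2-\alpha^2=4$ in this quadrant, and let $\Pi$ be the
region $\beta^2-\alpha^2>4$ on its left. The first theorem lists the
stable objects.

\begin{thm}[{\cite[Theorem 1.1]{AG}}]\label{thm:objects}
In a suitable neighbourhood of $\Gamma$, the region $\Pi$ contains exactly
two walls $W_1$, $W_2$ for $v$. Both end at $p_0=(\frac32,-\frac52)$, and
they bound three chambers I, II, III, numbered by decreasing $\alpha$. The
corresponding moduli spaces are as follows.
\begin{enumerate}
\item[(I)] $\MI$ is the Hilbert scheme $\hilb$.
\item[(II)] The points of $\MII$ are the ideals $\I_Y$ of nonplanar
$Y\in\hilb$ and the nonsplit extensions
\begin{equation}\label{eq:F}
0\to\I_{P/V}(-2)\to\F_{P,V}\to\OO(-1)\to0,
\end{equation}
where $P$ is a point on a plane $V$.
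\item[(III)] The points of $\MIII$ are the ideals of pairs of skew lines,
the ideals of pure double lines in $\hilb$, and the nonsplit extensions
\begin{equation}\label{eq:G}
0\to\OO_V(-2)\to\G_{P,V}\to\I_P(-1)\to0,
\end{equation}
again with $P\in V$.
\end{enumerate}
Each flag $P\in V$ gives exactly one sheaf $\F_{P,V}$ and one sheaf
$\G_{P,V}$, up to isomorphism.
\end{thm}

The second theorem describes the spaces themselves, in terms of the
following loci.

\begin{notn}
We write $I\subset\PP^3\times\check\PP^3$ for the variety of flags
$P\in V$, and $E\subset\cC$ and $F\subset\cS$ for the divisors of planar
subschemes and of subschemes with an embedded point, respectively. A
member of $E$ or $F$ is a conic with one extra point. Recording that point
and the plane of the conic defines maps $E\to I$ and $F\to I$.
\end{notn}

\begin{thm}[{\cite[Theorem 1.3]{AG}}]\label{thm:spaces}
There are smooth projective varieties $\cC'$ and $\cS'$, each containing
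$I$, and morphisms $\phi\colon\cC\to\cC'$ and $\psi\colon\cS\to\cS'$ which
restrict to the maps $E\to I$ and $F\to I$ and to isomorphisms between the
complements. Moreover:
\begin{enumerate}
\item[(a)] $\MII\cong\cC'\cup\cS$, the scheme obtained from
$\hilb=\cC\cup\cS$ by applying $\phi$ to the first component.
\item[(b)] $\MIII\cong\cS'$.
\end{enumerate}
\end{thm}

By Zariski's Main Theorem a contraction onto a normal space is determined
by its fibres, so these are the spaces $\cC'$ and $\cS'$ of \cite{AG}.

In \cite{AG}, Theorem \ref{thm:objects} is proved by finding the walls for
tilt stability and lifting them with Schmidt's comparison theorems. This
also requires his classification of certain tilt stable objects and the
large volume limit. We use none of these, and stay on $\Gamma$. There a
slope bound going back to Maciocia--Piyaratne \cite{MP} shows that only
$p_0$ matters, and that at $p_0$ every relevant object is a sheaf. The
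sequences \eqref{eq:F} and \eqref{eq:G} then appear as torsion
filtrations, and the signs of two real numbers decide stability in all
three chambers at once.

For Theorem \ref{thm:spaces}, the route taken in \cite{AG} is to contract
by Artin's criterion, modify the universal family along $E$ and $F$, and
identify the new fibres through six computations in local coordinates.
Projectivity of $\cC'$ is then deduced from the Mori cone of $\cC$. We
start from the contracted spaces instead, which makes all these steps
unnecessary. The variety $\cC'$ is a projective bundle of extension
classes, like its counterpart for twisted cubics in \cite{Sch}, and $\phi$
is half of an elementary transformation in the sense of Maruyama
\cite{Mar}. The variety $\cS'$ is the Grassmannian $G(2,6)$, as in
Chen--Coskun--Nollet \cite{CCN}, and it parametrizes the cokernels of maps
$\OO(-2)^{\oplus2}\to\Omega^1_{\PP^3}$. For skew and double lines this
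presentation is known from the theory of foliations (see \cite{CJM} and
\cite[Theorem 4]{GJM}); we observe that the remaining cokernels are
precisely the $\G_{P,V}$. The full Mori cone of $\cC$, a separate result
of \cite{AG}, is neither used nor reproved.

Section \ref{sec:prelim} states the results we quote and proves two
general facts about stability. Theorems \ref{thm:objects} and
\ref{thm:spaces} are proved in Sections \ref{sec:walls} and
\ref{sec:moduli}. In Section \ref{sec:proj} we deduce that the moduli
spaces are projective and that the contractions are $K$-negative and
extremal.

The ground field is $\CC$, and $\OO=\OO_{\PP^3}$. The ideal of $R\subset V$
in $\OO_V$ is denoted $\I_{R/V}$. Chern characters are written as tuples
of numbers, and projective bundles parametrize lines.

\section{Preliminaries}\label{sec:prelim}

The first two subsections recall the setting of the theorems. The last two
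adapt known arguments, and include proofs.

\subsection{The Hilbert scheme}\label{sec:hilb}

We use the following description, due to Lee \cite{Lee} and
Chen--Coskun--Nollet \cite[Theorem 1.1 and Section 2]{CCN}. The scheme
$\hilb$ is the reduced union of two smooth varieties $\cC$ and $\cS$,
which meet transversally along $F$.

The component $\cC$ is the blowup of $\PP^3\times\hilb^{2m+1}(\PP^3)$
along the universal conic. A member $Y$ lying over $(P,C)$ contains $C$,
and $\I_C/\I_Y\cong k(P)$.

The component $\cS$ is $\hilb^2(Q)$, where $Q\subset\PP^5$ is the
Pl\"ucker quadric of lines in $\PP^3$. Two distinct lines correspond to
their union, with an embedded point at the intersection if they meet. The
open set $\cS\setminus F$ consists of the pairs of skew lines and the
\emph{pure double lines}, that is, divisors $2L$ on smooth quadric
surfaces. No member of $\cS$ is planar.

\subsection{Stability conditions and their moduli spaces}\label{sec:stab}

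Let $p=(\alpha,\beta)\in\RR_{>0}\times\RR$. Put
$\ch^\beta=e^{-\beta H}\ch$, with $H$ the class of a plane, and
\[
Z_p=-\ch_3^\beta+(s+\tfrac16)\alpha^2\ch_1^\beta
+i\bigl(\ch_2^\beta-\tfrac12\alpha^2\ch_0\bigr).
\]
Let $\mu=c_1/\rk$, with $\mu=+\infty$ on torsion sheaves. Let $\sT_\beta$
consist of the sheaves whose nonzero quotients all have $\mu>\beta$, and
$\sF_\beta$ of those whose nonzero subsheaves all have $\mu\le\beta$. On
the tilted heart $\Coh^\beta=\langle\sF_\beta[1],\sT_\beta\rangle$ we have
$\ch_1^\beta\ge0$, and we set $\nu_p=\Im Z_p/\ch_1^\beta$, read as
$+\infty$ if the denominator vanishes. The objects of $\Coh^\beta$ whose
nonzero quotients have $\nu_p>0$, and those whose nonzero subobjects have
$\nu_p\le0$, form a torsion pair $(\sT'_p,\sF'_p)$. Put
$\A_p=\langle\sF'_p[1],\sT'_p\rangle$. Sheaves of dimension at most one
belong to $\sT'_p$. An object of $\Coh^\beta$ with
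$\ch_1^\beta=\Im Z_p=0$ is a sheaf of finite length
\cite[Lemma 3.2.1]{BMT}.

By \cite{BMT,Mac} and \cite[Section 8]{BMS}, the pairs
$\sigma_p=(\A_p,Z_p)$ form a continuous family of Bridgeland stability
conditions with the support property. Write $\cP_p(a)$ for the abelian
category of $\sigma_p$-semistable objects of phase $a$. The support
property implies that $\cP_p(a)$ has finite length, and that the
semistable objects with $|Z_p|$ below a given bound have only finitely
many Chern characters.

Simple complexes without negative self-extensions form an algebraic space,
with tangent space $\Ext^1(\E,\E)$ at $\E$ \cite{Ina}. The moduli space of
a chamber is the open subspace of stable objects in $\A_p$ of class $v$
\cite[Section 4]{PT}. The Hilbert scheme is an open subspace too, because
$Y\mapsto\I_Y$ identifies it with the moduli space of torsion free sheaves
of class $v$ \cite[Lemma B.5.6]{KPS}.

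\subsection{Slope bounds --- after Maciocia and Piyaratne}

Let
\[
\B_p=\{\E\in\sF'_p \mid \Im Z_p(\E)=0\}
\]
be the category of tilt semistable objects with $\nu_p=0$. It is closed
under extensions, and its nonzero objects have $\ch_1^\beta>0$. A quotient
in $\Coh^\beta$ of an object of $\B_p$ has $\Im Z_p\ge0$. Since
$\Hom(\sT'_p,\sF'_p)=0$, a sheaf in $\B_p$ has no nonzero subsheaf of
dimension at most one.

The next lemma is proved in the same way as \cite[Proposition 3.1]{MP}.

\begin{lem}\label{lem:bounds}
Let $\E\in\Coh^\beta$. Put $\K=\coho^{-1}(\E)$, let $\T$ be the torsion
subsheaf of $\coho^0(\E)$, and put $\Q=\coho^0(\E)/\T$.
\begin{enumerate}
\item If $\K\ne0$ and $\E\in\sF'_p$, then $\mu(\K)\le\beta-\alpha$.
\item If $\Q\ne0$, then $\mu(\Q)\ge\beta+\alpha$ when $\E\in\B_p$, and
$\mu(\Q)>\beta+\alpha$ when $\E\in\sT'_p$.
\end{enumerate}
Consequently every $\E\in\B_p$ satisfies
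\begin{equation}\label{eq:bound}
\ch_1^\beta(\E)\ \ge\ \alpha\,(\rk\K+\rk\Q)+c_1(\T).
\end{equation}
\end{lem}

\begin{proof}
For a $\mu$-semistable torsion free sheaf $\G$, the classical Bogomolov
inequality reads
\[
2\,\Im Z_p(\G)/\rk\G\ \le\ (\mu(\G)-\beta)^2-\alpha^2 .
\]
In (1), let $\G$ be the first Harder--Narasimhan factor of $\K$. Then
$\G[1]$ is a subobject of $\E$, so $\Im Z_p(\G)\ge0$. As
$\mu(\G)\le\beta$, we get $\mu(\K)\le\mu(\G)\le\beta-\alpha$. In (2), let
$\G$ be the last Harder--Narasimhan factor of $\Q$. It is a quotient of
$\E$, so $\Im Z_p(\G)\ge0$, strictly if $\E\in\sT'_p$. As $\mu(\G)>\beta$
and $\mu(\Q)\ge\mu(\G)$, the claim follows. For \eqref{eq:bound}, add the
contributions of $\K[1]$, $\T$ and $\Q$ to $\ch_1^\beta(\E)$.
\end{proof}

\subsection{Stability near the hyperbola}

We have $\Im Z_p(v)=\frac12(\beta^2-\alpha^2-4)$, which is positive on
$\Pi$. On $\Gamma$ we have $\beta<-2$, and hence
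\[
Z_p(v)=-2-\tfrac43\beta-s\alpha^2\beta>0 .
\]

\begin{defn}
A subobject $\E'\subset\E$ in $\Coh^\beta$ is \emph{critical} at $p$ if
$\E'$ and $\E/\E'$ are nonzero objects of $\B_p$. The \emph{weight} of an
object $\E'$ at a point $q$ is
$\theta_q(\E')=\Im\bigl(Z_q(\E')\,\overline{Z_q(v)}\bigr)$.
\end{defn}

The support property turns small perturbations of a stability condition
into conditions on weights, of the kind introduced by King \cite{Kin}; see
\cite[Section 9]{Bri08} and \cite[Lemma 2.1]{MY}. Along $\Gamma$ this takes
the following form (compare \cite[Section 6]{Sch} and \cite{JLMM}).

\begin{pro}\label{pro:local}
Every $p\in\Gamma$ has an open neighbourhood $N_p$ such that the following
holds for $q\in N_p\cap\Pi$. A complex $\E$ of class $v$ is a
$\sigma_q$-stable object of $\A_q$ if and only if $\E\in\B_p$ and
$\theta_q(\E')<0$ for all $\E'\subset\E$ critical at $p$. The same holds
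with ``semistable'' and $\theta_q(\E')\le0$.
\end{pro}

\begin{proof}
By the support property there is $0<\epsilon<\frac18$ such that a
$\sigma_p$-semistable object with phase in $(-2\epsilon,2\epsilon)$ and
$\Re Z_p\le Z_p(v)$ must have phase $0$. Choose $N_p$ so that for
$q\in N_p$ the slicings $\cP_q$ and $\cP_p$ are at distance less than
$\epsilon$, and $|\arg Z_q(v)|<\pi\epsilon$.

Suppose that $\E$ has class $v$, and is either $\sigma_q$-semistable in
$\A_q$ or an object of $\cP_p(0)$. Refine its $\sigma_q$-Harder--Narasimhan
filtration to one with stable factors $\E_1,\dots,\E_n$. Their phases lie
in $(-\epsilon,\epsilon)$. So the $\sigma_p$-Harder--Narasimhan factors of
all the $\E_i$ have phases in $(-2\epsilon,2\epsilon)$, and their values
of $\Re Z_p$ are positive with sum $Z_p(v)$. By the choice of $\epsilon$,
all $\E_i$ lie in $\cP_p(0)$, and so does $\E$.

If $\E$ is not $\sigma_q$-stable, then $\E_1$ is therefore a proper
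subobject in $\cP_p(0)$ with $\theta_q(\E_1)\ge0$, and the inequality is
strict if $\E$ is not semistable. Conversely, a subobject in $\cP_p(0)$ is
also a subobject in the heart $\cP_q((-\frac12,\frac12])$, where its
weight compares its phase with that of $\E$. A $\sigma_q$-semistable $\E$
has phase in $(0,\epsilon)$, and so lies in $\A_q$, because $q\in\Pi$.
Thus the (semi)stable objects of class $v$ in $\A_q$ are those objects of
class $v$ in $\cP_p(0)$ whose proper nonzero subobjects have negative
(nonpositive) weight.

It remains to pass from $\cP_p(0)$ to its subcategory $\B_p$. If
$\E'\in\cP_p(0)$, then $\E'[1]$ is an object of $\A_p$ with $\Im Z_p=0$,
so $\Im Z_p$ vanishes on its parts in $\sF'_p[1]$ and $\sT'_p$. The second
part must then have $\ch_1^\beta=0$. This gives an exact sequence
\[
0\to\E'_0\to\E'\to\T[-1]\to0
\]
in $\cP_p(0)$, with $\E'_0\in\B_p$ and $\T$ a sheaf of finite length $m$.
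In particular $\B_p$ is closed under quotients in $\cP_p(0)$, since
$\Hom(\B_p,\T[-1])=0$. Now $\theta_q(\T[-1])=-m\,\Im Z_q(v)$ is negative
unless $\T=0$. Taking $\E'=\E$ shows that a $\sigma_q$-semistable $\E$
lies in $\B_p$. Finally, let $\E'$ be a proper nonzero subobject of
$\E\in\B_p$. Either $\E'_0=0$ and $\theta_q(\E')<0$, or $\E'_0\subset\E$
is critical and $\theta_q(\E')\le\theta_q(\E'_0)$. So it suffices to test
critical subobjects.
\end{proof}

\section{Walls and chambers}\label{sec:walls}

By Proposition \ref{pro:local}, we have to find the objects of class $v$
in $\B_p$ and their critical subobjects. The answer involves the pairs
\begin{equation}\label{eq:pairs}
\bigl(\OO(-1),\ \I_{P/V}(-2)\bigr)\qquad\text{and}\qquad
\bigl(\I_P(-1),\ \OO_V(-2)\bigr),
\end{equation}
where $P\in V$ in the first pair and $P$ is arbitrary in the second.

These are the only pairs of pure sheaves of total class $v$ whose Chern
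characters agree up to degree two with those of $\OO(-1)$ and $\OO_V(-2)$.
Indeed, the first sheaf of such a pair is torsion free of rank one on
$\PP^3$, and the second is torsion free of rank one on a plane. Hence they
are $\I_R(-1)$ and $\I_{R'/V}(-2)$ with $R$ and $R'$ finite, and $\ch_3$
shows that the lengths of $R$ and $R'$ add up to one.

\subsection{Tilt semistable objects on the hyperbola}

The twist by $\OO(2)$ in the next proof is borrowed from
\cite[Lemma 5.5]{Sch} and \cite[Lemma 3.4]{AG}.

\begin{lem}\label{lem:critical}
Let $\E$ have class $v$ and let $\E'\subset\E$ be critical at $p\in\Gamma$.
Then $p=p_0$, and $\E'$ and $\E/\E'$ form one of the pairs
\eqref{eq:pairs}, in some order.
\end{lem}

\begin{proof}
Write $\beta=-2-t$. Then $t>0$ and $\alpha^2=t^2+4t$, so $\alpha>t$. For
either of the two objects write $\ch^{-2}=(r,c,d,*)$, with $r,c,2d\in\ZZ$.
Its $\ch_1^\beta$ equals $c+tr$. This is positive, and at least
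$\alpha|r|$ by \eqref{eq:bound}, so $c>0$. As $\ch^{-2}(v)=(1,2,0,*)$,
both objects have $c=1$, and one of them has $r\ge1$. For that one, the
conditions $\Im Z_p=0$ and $(1+tr)^2\ge\alpha^2r^2$ become
\[
d=t(2r-1)>0,\qquad 2rd\le1 .
\]
Hence $r=1$ and $d=t=\frac12$. So $p=p_0$, and the two objects have the
Chern characters of $\OO(-1)$ and $\OO_V(-2)$ up to degree two.

Their values of $\ch_1^\beta$ are $\frac32$ and $1$, while
$\alpha=\frac32$. By \eqref{eq:bound} both are sheaves, and the torsion of
the first has $c_1=0$. Having no subsheaves of dimension at most one, both
are pure.
\end{proof}

\begin{lem}\label{lem:objects}
The four sheaves in \eqref{eq:pairs} belong to $\B_{p_0}$. The objects of
class $v$ in $\B_{p_0}$ are the ideals $\I_Y$ with $Y\in\hilb$, and the
extensions $0\to\T\to\E\to\Q\to0$ in which $(\Q,\T)$ is one of the pairs
\eqref{eq:pairs}.
\end{lem}

\begin{proof}
We work at $p=p_0$. Let $\E$ be one of the four sheaves or an ideal
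$\I_Y$. Then $\E\in\sT_\beta$, $\Im Z_p(\E)=0$ and
$0<\ch_1^\beta(\E)\le\frac52$. Take the sequence
$0\to\E'\to\E\to\E''\to0$ in $\Coh^\beta$ with $\E'\in\sT'_p$ and
$\E''\in\sF'_p$. We must show that $\E'=0$. By the long exact cohomology
sequence, $\E'$ is a sheaf and $\K=\coho^{-1}(\E'')$ is the kernel of the
sheaf map $\E'\to\E$. Lemma \ref{lem:bounds} gives
\[
\tfrac52\ \ge\ \ch_1^\beta(\E')+\ch_1^\beta(\K[1])
\ \ge\ \tfrac32(\rk\E'+\rk\K)\ \ge\ 3\rk\K ,
\]
so $\K=0$ and $\E'$ is a subsheaf of $\E$. Suppose $\E'\ne0$. If $\E$ has
rank one, then $c_1(\E')>\beta+\alpha=-1$ while $c_1(\E)\le0$, so $\E''$
has dimension at most one. If $\E$ is a twisted ideal on a plane, the same
is true of every proper quotient. Thus $\E''\in\sT'_p\cap\sF'_p=0$. Then
$\E\in\sT'_p$, which contradicts $\nu_p(\E)=0$. So $\E\in\B_p$, and the
extensions in the statement lie in $\B_p$ as well.

Conversely let $\E\in\B_p$ have class $v$. Then \eqref{eq:bound} reads
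$\frac52\ge\frac32(1+2\rk\K)+c_1(\T)$. So $\E$ is a sheaf whose torsion
$\T$ has $c_1(\T)\le1$. If $c_1(\T)=0$, then $\T=0$ and $\E$ is an ideal.
Otherwise $\T$ is pure and $\Q=\I_R(-1)$ with $\dim R\le1$. Since
$0\le\Im Z_p(\Q)=-\ch_2(\OO_R)$, the scheme $R$ is finite, and $(\Q,\T)$
is one of the pairs \eqref{eq:pairs}.
\end{proof}

\subsection{The sheaves with torsion}\label{sec:special}

We determine the nonsplit extensions in Lemma \ref{lem:objects}, as in
\cite[Section 3]{AG}. Since $\OO_V(-1)$ has no cohomology,
\begin{align*}
\Ext^1(\OO(-1),\I_{P/V}(-2))&\cong H^0(k(P))=\CC,\\
\Ext^1(\I_P(-1),\OO_V(-2))&\cong\Ext^2(k(P),\OO_V(-2))
\cong\Ext^1(\OO_V,k(P))^\vee .
\end{align*}
If $V$ has equation $\ell$, then $\Ext^1(\OO_V,k(P))$ is the cokernel of
$\ell(P)\colon\CC\to\CC$. So a nonsplit extension of either kind exists
exactly when $P\in V$, and its middle term is then unique.

For $P\in V$, consider the kernel of a map
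$\OO(-1)\oplus\OO_V(-2)\to k(P)$ which is nonzero on both summands. Its
twist by $\OO(1)$ has no cohomology. Projection to the first summand
therefore exhibits it as a nonsplit extension \eqref{eq:F}, and it is
$\F_{P,V}$. Projecting also to the second summand, we obtain
\begin{equation}\label{eq:F2}
H^*(\F_{P,V}(1))=0,\qquad
0\to\I_P(-1)\to\F_{P,V}\to\OO_V(-2)\to0 .
\end{equation}

\subsection{The three chambers}

\begin{proof}[Proof of Theorem \ref{thm:objects}]
If $p\in\Gamma$ is different from $p_0$, there are no critical subobjects
at $p$. Hence the set of stable objects is constant on $N_p\cap\Pi$, and
no object there is strictly semistable.

Near $p_0$, consider the functions $\theta_1=\theta_q(\OO(-1))$ and
$\theta_2=\theta_q(\I_P(-1))$ of $q$. The weights of $\I_{P/V}(-2)$ and
$\OO_V(-2)$ are $-\theta_1$ and $-\theta_2$. We have
\[
\theta_1-\theta_2=\tfrac12(\beta^2-\alpha^2-4),\qquad
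\theta_1|_\Gamma=(\beta+\tfrac52)\,Z_q(v).
\]
The first function is an equation for $\Gamma$, and the second has a
simple zero at $p_0$. So $(\theta_1,\theta_2)$ are local coordinates
centred at $p_0$, and we may take $N_{p_0}$ to be a disc in these
coordinates. The half disc $N_{p_0}\cap\Pi=\{\theta_2<\theta_1\}$ is cut
by the rays $W_i=\{\theta_i=0\}$ into three sectors
\[
\text{I}\colon\ \theta_2<\theta_1<0,\qquad
\text{II}\colon\ \theta_2<0<\theta_1,\qquad
\text{III}\colon\ 0<\theta_2<\theta_1 .
\]
Sector I adjoins the part of $\Gamma$ where $\alpha>\frac32$.

Split extensions are never stable. By Lemma \ref{lem:objects} and Section
\ref{sec:special}, the remaining candidates are those in the following
table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
\text{object}&\text{critical subobjects at }p_0&\text{stable in}\\ \hline
\I_Y,\ Y\in\cS\setminus F&\text{none}&\text{I, II, III}\\
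\I_Y,\ Y\in\cC\setminus E&\I_P(-1),\text{ and no other type}&\text{I, II}\\
\I_Y,\ Y\in E&\OO(-1),\text{ and none of rank zero}&\text{I}\\
\F_{P,V}&\I_{P/V}(-2),\ \I_P(-1),\text{ and no other type}&\text{II}\\
\G_{P,V}&\OO_V(-2),\text{ and none of rank one}&\text{III}
\end{array}
\]
The last column follows from the middle one by Proposition
\ref{pro:local}. To check the middle column, recall from Lemmas
\ref{lem:critical} and \ref{lem:objects} that the critical subobjects are
the subsheaves which form a pair \eqref{eq:pairs} with their quotient.

\emph{Ideals.} A critical subsheaf of $\I_Y$ has rank one, and it is
embedded by a linear form vanishing on $Y$ outside at most one point. So
there is none when $Y\in\cS\setminus F$, as $Y$ is then pure and
nonplanar. The sheaf $\OO(-1)$ occurs exactly when $Y$ lies in a plane
$V$, the quotient being the pure sheaf $\I_{Y/V}$. If
$Y\in\cC\setminus E$ lies over $(P,C)$ and $C$ spans $V$, then
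$\I_V\to\I_C/\I_Y=k(P)$ is onto. So $\I_V\cap\I_Y\cong\I_P(-1)$, and the
quotient of $\I_Y$ by this subsheaf is $\I_C/\I_V\cong\OO_V(-2)$.

\emph{The sheaves $\F_{P,V}$.} The two listed subsheaves come from
\eqref{eq:F} and \eqref{eq:F2}. There is no subsheaf $\OO(-1)$, by
\eqref{eq:F2}. There is no subsheaf $\OO_{V'}(-2)$, since it would lie in
the torsion $\I_{P/V}(-2)$, whereas $H^0(\I_{P/V})=0$.

\emph{The sheaves $\G_{P,V}$.} A critical subsheaf of rank one is torsion
free, so it would inject into $\I_P(-1)$. Being $\OO(-1)$ or some
$\I_{P'}(-1)$, it would map isomorphically and split \eqref{eq:G}.

This proves the table. No critical subobject has weight zero outside
$W_1\cup W_2$, while the third and second rows give strictly semistable
objects along $W_1$ and $W_2$, respectively. Both rays are transverse to
$\Gamma$. So in a thin tubular neighbourhood of $\Gamma$ inside
$\bigcup_pN_p$, they are the only walls in $\Pi$, and they bound three
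chambers. The stable objects are as claimed. Finally, $\MI$ and $\hilb$
are open subspaces of one algebraic space and have the same closed points,
so they coincide.
\end{proof}

\section{Moduli spaces and tautological families}\label{sec:moduli}

We construct $\cC'$ and $\cS'$ together with families of stable sheaves,
and recognize the moduli spaces by the following standard criterion.

\begin{lem}\label{lem:etale}
Let $j\colon X\to M$ be a morphism from a smooth variety of dimension $n$
to an algebraic space of finite type, injective on closed points. If
$\dim T_{j(x)}M\le n$, then $j$ is \'etale at $x$.
\end{lem}

\begin{proof}
By injectivity $M$ has dimension at least $n$ at $j(x)$, so it is smooth
of dimension $n$ there. An injective holomorphic map between complex
manifolds of equal dimension is a local isomorphism.
\end{proof}

\subsection{The contraction of $\cC$}

On $\PP^3\times\check\PP^3$ consider the vector bundles $\N$ and $\N'$ of
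rank six with fibres
\[
\N_{(P,V)}=\frac{H^0(\I_P(2))}{\ell\cdot H^0(\I_P(1))},\qquad
\N'_{(P,V)}=\frac{H^0(\OO(2))}{\ell\cdot H^0(\OO(1))},
\]
where $\ell$ is an equation for $V$. Then
$\PP(\N')=\PP^3\times\hilb^{2m+1}(\PP^3)$. Define
\[
\cC'=\PP(\N).
\]
This is a smooth projective variety of dimension $11$. We write its points
as $(P,V,[f])$, with $f$ a quadratic form vanishing at $P$.

Evaluation at $P$ identifies the cokernel of the natural map $\N\to\N'$
with the cokernel of $\ell(P)\colon\OO(1,-1)\to\OO(2,0)$, which is a line
bundle on $I$. In suitable local frames the map is therefore
$\operatorname{diag}(1,1,1,1,1,t)$, where $t$ is an equation for $I$. The
induced birational map $\PP(\N)\dashrightarrow\PP(\N')$ and its inverse are
\[
(y_1:\dots:y_6)=(x_1:\dots:x_5:tx_6),\qquad
(x_1:\dots:x_6)=(ty_1:\dots:ty_5:y_6).
\]
So the closure of the graph is both the blowup of $\PP(\N')$ in the ideal
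$(t,y_6)$ and the blowup of $\PP(\N)$ in the ideal $(t,x_1,\dots,x_5)$.
The first centre is the universal conic $\ell(P)=f(P)=0$, so this closure
is $\cC$. The second centre is the locus where $\ell$ divides $f$. It
projects isomorphically to $I$, and we denote it by $I$ as well. We have
obtained a morphism
\[
\phi\colon\cC\to\cC'
\]
over $\PP^3\times\check\PP^3$, which is the blowup of $I$. That its
exceptional divisor is $E$ will come out of the next proof.

\subsection{Chamber II}

\begin{proof}[Proof of Theorem \ref{thm:spaces} for $\phi$ and $\MII$]
The resolution $0\to\OO(-3)\xrightarrow{\ell}\OO(-2)\to\OO_V(-2)\to0$ and
the vanishing of $H^1(\I_P(1))$ give
\[
\N_{(P,V)}=\Ext^1(\OO_V(-2),\I_P(-1)).
\]
The extension with class $f$ is
\[
\E_f=\operatorname{coker}\bigl(\OO(-3)\xrightarrow{(f,\,-\ell)}
\I_P(-1)\oplus\OO(-2)\bigr).
\]
For a nonzero class it is stable in chamber II. Indeed, it lies in
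$\B_{p_0}$, so only a subsheaf $\OO(-1)$ or $\OO_{V'}(-2)$ could
destabilize it. But $H^0(\E_f(1))=0$, and a subsheaf $\OO_{V'}(-2)$ would
map isomorphically to $\OO_V(-2)$ and split the extension.

Locally on $\cC'$ the sheaves $\E_f$ form a flat family, since the
displayed map is injective on each fibre. Different choices of $\ell$ and
$f$ give locally isomorphic families, so we get a morphism
$j\colon\cC'\to\MII$. For every point $P'$ we have
$\Hom(\I_{P'}(-1),\OO_V(-2))=H^0(\OO_V(-1))=0$, because $\OO_V$ has depth
two. So an isomorphism between two of the sheaves $\E_f$ respects the
subsheaves and the quotients, whose only automorphisms are scalars. Hence
$j$ is injective. By the table, its image consists of the $\I_Y$ with
$Y\in\cC\setminus E$ and the $\F_{P,V}$.

Outside $I$ the forms $\ell$ and $f$ are coprime, and
$(a,b)\mapsto\ell a+fb$ identifies $\E_f$ with the ideal
$\ell\cdot\I_P+(f)$. Since $\F_{P,V}$ has torsion, \eqref{eq:F2} shows
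that it is the image of the point $(P,V)\in I$. So $j$ maps
$\cC'\setminus I$ onto $\cC\setminus E$. When $P\notin V$, the ideal above
defines the union of $P$ and the conic $\ell=f=0$. Thus
$j\circ\phi\colon\cC\setminus\phi^{-1}(I)\to\cC$ agrees with the inclusion
on a dense open set, and hence everywhere. Comparing images gives
$\phi^{-1}(I)=E$, so $\phi$ has the required properties.

The scheme $\cC'\cup\cS$ is glued from $\hilb\setminus E$ and
$\cC'\setminus\phi(F)$ along the open set $\cC\setminus(E\cup F)$. By the
previous paragraph, $j$ and the open immersion $\hilb\setminus E\to\MII$
glue to a bijective morphism $\cC'\cup\cS\to\MII$. A bijective \'etale
morphism is an isomorphism. By Lemma \ref{lem:etale} it therefore remains
to show that $\dim\Ext^1(\F,\F)\le11$ for $\F=\F_{P,V}$.

Here we follow \cite[Proposition 3.7]{AG}. Put $\J=\I_{P/V}(-2)$. As
$H^1(\F(1))=0$, two applications of \eqref{eq:F} give
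\[
\dim\Ext^1(\F,\F)\le\dim\Ext^1(\J,\F)
\le\dim\Ext^1(\J,\J)+\dim\Ext^1(\J,\OO(-1)).
\]
By Serre duality the last term is $h^2(\OO_V(-5))=6$. For the other term
we use the change of rings sequence for the divisor $V\subset\PP^3$,
\[
0\to\Ext^1_V(\J,\J)\to\Ext^1(\J,\J)\to\Hom_V(\J,\J(1)).
\]
The outer spaces are $T_PV$ and $H^0(\OO_V(1))$. The total is thus at most
$2+3+6=11$.
\end{proof}

\subsection{Chamber III}

Let $\Omega=\Omega^1_{\PP^3}$. The Euler sequence identifies
$\Lambda=\bigwedge^2H^0(\OO(1))$ with $H^0(\Omega(2))$, by
$a\wedge b\mapsto a\,db-b\,da$. The Pl\"ucker quadric
$Q\subset\PP(\Lambda)$ consists of the decomposable vectors, with
$a\wedge b$ standing for the line $a=b=0$. Define
\[
\cS'=G(2,\Lambda),
\]
the eight-dimensional Grassmannian of lines in $\PP(\Lambda)$. A line
contained in $Q$ is the pencil of lines through a point $P$ in a plane
$V$, so such lines form a copy of $I$ in $\cS'$. Let
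$\psi\colon\cS=\hilb^2(Q)\to\cS'$ send a length two subscheme to its span.
Outside $I$, intersection with $Q$ is an inverse to $\psi$. Over $I$ it is
a bundle with fibre $\hilb^2(\PP^1)=\PP^2$. This is the contraction of
\cite{CCN}, in the form given in \cite[Section 4.3]{AG}.

\begin{proof}[Proof of Theorem \ref{thm:spaces} for $\psi$ and $\MIII$]
Let $U=\langle\omega_1,\omega_2\rangle\subset\Lambda$. The line $\PP(U)$
is secant to $Q$, tangent to $Q$, or contained in $Q$. In suitable
coordinates $x,y,z,w$ we may take $\omega_1=x\wedge y$ and $\omega_2$ as
below. The last column is the ideal $\J_U$ generated by the coefficients
of the differential form $\omega_1\wedge\omega_2\in H^0(\Omega^2(4))$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
\PP(U)&\omega_2&\J_U\\ \hline
\text{secant}&z\wedge w&(xz,\,xw,\,yz,\,yw)\\
\text{tangent}&x\wedge z+y\wedge w&(x^2,\,xy,\,y^2,\,xz+yw)\\
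\text{contained in }Q&x\wedge z&x\cdot(x,y,z)
\end{array}
\]
Since $\omega_1\wedge\omega_2\ne0$ in every case, the sequence
\begin{equation}\label{eq:EU}
0\to U\otimes\OO(-2)\to\Omega\to\E_U\to0
\end{equation}
defines a flat family of sheaves over $\cS'$, of class
$\ch(\Omega)-2\ch(\OO(-2))=v$.

Exterior multiplication by $\omega_1\wedge\omega_2$ gives a map
$\E_U\to\Omega^3(4)=\OO$. Its image is $\J_U$ and its kernel is the
torsion $\T$ of $\E_U$. As $\E_U$ has projective dimension at most one, it
has no nonzero subsheaf of dimension at most one. In the first two cases
$c_1(\T)=0$, so $\T=0$, and $\E_U$ is the ideal of two skew lines or of a
pure double line. In the third case $\J_U\cong\I_P(-1)$, where
$P=\{x=y=z=0\}$. Then $\T$ is pure and supported on $V=\{x=0\}$, and its
Chern character shows that it is $\OO_V(-2)$. The extension does not
split, because $\I_P$ has projective dimension two. So $\E_U=\G_{P,V}$.

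By Theorem \ref{thm:objects} the family defines a morphism
$\cS'\to\MIII$, and varying the coordinates shows that it is surjective.
From \eqref{eq:EU} we get $H^*(\E_U(1))=0$ and $H^*(\E_U)=H^*(\Omega)$.
The Euler sequence then gives $\Ext^i(\Omega,\E_U)\cong H^{i+1}(\Omega)$,
that is,
\[
\Hom(\Omega,\E_U)=\CC,\qquad\Ext^1(\Omega,\E_U)=0 .
\]
So $\E_U$ determines the map $\Omega\to\E_U$ up to scale, and hence
determines $U$ as the kernel of $\Lambda\to H^0(\E_U(2))=\Lambda/U$.
Moreover, applying $\Hom(-,\E_U)$ to \eqref{eq:EU} shows that
$\Ext^1(\E_U,\E_U)$ is a quotient of the eight-dimensional space
$\Hom(U,\Lambda/U)$. By Lemma \ref{lem:etale}, the bijection
$\cS'\to\MIII$ is an isomorphism.

It remains to identify the exceptional divisor of $\psi$. The map
$Y\mapsto\E_{\psi(Y)}$ from $\cS\setminus\psi^{-1}(I)$ to $\hilb$ agrees
with the inclusion on pairs of skew lines, and hence everywhere. Its image
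is $\cS\setminus F$, so $\psi^{-1}(I)=F$. A general member of $F$ is given
by two distinct incident lines, and $\psi$ sends it to their common point
and plane. Thus $\psi|_F$ is the given map $F\to I$.
\end{proof}

\section{Projectivity and extremal contractions}\label{sec:proj}

The varieties $\cC'$ and $\cS'$ are projective by construction. We finish
by deducing the same for the reducible space $\MII$. A general
projectivity theorem for Bridgeland moduli spaces appears in the recent
preprint \cite{MY}, but here a direct argument is short.

\begin{cor}
The morphisms $\phi$ and $\psi$ are contractions of $K$-negative extremal
rays, and $\MII$ and $\MIII$ are projective schemes.
\end{cor}

\begin{proof}
Each of $\phi$ and $\psi$ is a birational morphism of smooth projective
varieties whose exceptional locus is a prime divisor $D$. So its relative
Picard number is one, $-D$ is relatively ample, and the relative canonical
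divisor is a positive multiple of $D$. This proves the first claim.

For the second claim only $\MII=\cC'\cup\cS$ needs an argument. Let
$\pi\colon\cC'\to\PP^3\times\check\PP^3$ be the projection. Restrict an
ample line bundle on $\hilb$ to $\hilb\setminus E=\MII\setminus I$. As
$\MII$ is smooth along $I$, the restriction extends to a line bundle $L$
on $\MII$. It is ample on $\cS$ and on a general fibre of the projective
bundle $\pi$, hence on every fibre.

The Pl\"ucker bundle $\OO_{\cS'}(1)$ restricts to $\OO(1,1)$ on $I$, since
the subspace of $\Lambda$ attached to $(P,V)$ is
$\ell\wedge H^0(\I_P(1))$. So $\pi^*\OO(1,1)$ and $\psi^*\OO_{\cS'}(1)$
agree on $F=\cC'\cap\cS$, and they glue to a line bundle $L'$ on $\MII$.
For $n\gg0$ the bundle $L\otimes(L')^{\otimes n}$ is ample on both
components, and therefore ample.
\end{proof}

\end{document}
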